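\documentclass{amsart}

\title[A short proof of the stability of the rotation set]{A short proof of the generic stability\\ of the rotation set of toral homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\Hom}{\operatorname{Homeo}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Guih\'eneuf and Koropecki: an open and dense set of torus homeomorphisms isotopic to the identity, area-preserving or not, have a stable rotation set, and a stable rotation set is a rational polygon, with nonempty interior in the area-preserving case. The polygon is read off from the way the map moves the squares of a grid. The only result from dynamics that we quote is the convexity of the rotation set.
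\end{abstract}

\maketitle

\section{Introduction}

Write $\T^2=\R^2/\Z^2$. Throughout, $\Ho$ stands for one of two groups: the group $\Hom_0(\T^2)$ of torus homeomorphisms isotopic to the identity, or the subgroup $\Hom_{0,\lambda}(\T^2)$ of those which preserve area. Both carry the $C^0$ topology. We denote by $\tH$ the group of all lifts to $\R^2$ of elements of $\Ho$, with the distance $d(F,G)=\sup_z|F(z)-G(z)|$. Elements of $\tH$ commute with integer translations, so they are uniformly continuous and at finite distance from the identity. The projection $\tH\to\Ho$ is a surjective local homeomorphism.

Following Misiurewicz and Ziemian \cite{MZ}, the \emph{rotation set} $\rho(F)$ of $F\in\tH$ consists of the limits of sequences $(F^{n_k}(z_k)-z_k)/n_k$ with $z_k\in\R^2$ and $n_k\to\infty$. If $F$ lifts $f$, the class of $\rho(F)$ under integer translations depends only on $f$ and is written $\rho(f)$. It is called \emph{stable} if $\rho$ is constant on a neighborhood of $f$ in $\Ho$. By a \emph{rational polygon} we mean the convex hull of a nonempty finite subset of $\Q^2$; it may be a point or a segment.

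Addas-Zanata \cite{AZ} showed that a stable rotation set has only rational extremal points. Passeggi \cite{Pa} proved that on an open and dense subset of $\Hom_0(\T^2)$ the rotation set is a stable rational polygon, using the density of Axiom~A diffeomorphisms and their Markov partitions. In $\Hom_{0,\lambda}(\T^2)$, where this tool is not available, Guih\'eneuf \cite{Gu} showed that the generic rotation set has nonempty interior. The complete statement, valid in both groups, is due to Guih\'eneuf and Koropecki \cite[Theorem~1]{GK}.

\begin{theorem}\label{th:main}
The elements of $\Ho$ whose rotation set is stable form an open and dense subset of $\Ho$. Every stable rotation set is a rational polygon, and if $\Ho=\Hom_{0,\lambda}(\T^2)$ it has nonempty interior.
\end{theorem}

The proof in \cite{GK} is the simplest one we know of. It rests on the genericity of the shadowing property \cite{GL}, on the theorem of Addas-Zanata, on two theorems of Franks \cite{Fr} which realize rotation vectors by periodic orbits, and on the local modification technique of \cite{DF}, which makes these orbits persistent. The purpose of this note is to prove Theorem~\ref{th:main} without any of these results.

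Fix an integer $N\geq1$. The \emph{tiles} are the open squares of side $1/N$ cut out by the grid with vertices $\frac1N\Z^2$; there are $N^2$ of them modulo $\Z^2$. A \emph{transition} of $F\in\tH$ is a pair of tiles $(Q,Q')$ such that $F(Q)\cap Q'\neq\emptyset$. A \emph{chain} of length $n$ is a sequence of tiles $Q_0,\dots,Q_n$ in which each $(Q_i,Q_{i+1})$ is a transition, and its \emph{displacement} is the vector $w$ with $Q_n=Q_0+w$. A \emph{loop} is a chain of length $q$ with $1\leq q\leq N^2$ whose displacement $p$ belongs to $\Z^2$. Let
\[
P_N(F)=\operatorname{conv}\{\,p/q : F\text{ has a loop of length $q$ and displacement $p$}\,\}.
\]
This set depends only on the transitions of $F$. We deduce the theorem from two opposite inclusions.

\begin{prop}\label{pro:upper}
For every $F\in\tH$, the set $P_N(F)$ is a rational polygon, and there is $C>0$ such that
\[
\operatorname{dist}\big(F^n(z)-z,\,nP_N(F)\big)\leq C\qquad\text{for all $z\in\R^2$ and $n\geq 1$}.
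\]
In particular $\rho(F)\subset P_N(F)$.
\end{prop}

\begin{prop}\label{pro:lower}
For every $F\in\tH$ there is $h\in\tH$, mapping each tile onto itself, such that $P_N(F)\subset\rho(G)$ for all $G\in\tH$ close enough to $hF$.
\end{prop}

Two observations keep the argument short. First, if $F$ has a locally maximal number of transitions, then all maps near $hF$ have the same transitions as $F$, so the two inclusions concern the same polygon. This takes the place of shadowing. Second, we close each loop into a periodic orbit that runs through it \emph{twice}. The rotation vector of such an orbit is automatically persistent, so no local model has to be inserted.

The propositions also give a version of the theorem of Addas-Zanata, as we explain in Section~\ref{sec:upper}.

\begin{coro}\label{coro:upper}
Let $F\in\tH$ and $\delta>0$ be such that $\rho(G)\subset\rho(F)$ for every $G\in\tH$ with $d(F,G)<\delta$. Then $\rho(F)=P_N(F)$ for every $N>\sqrt2/\delta$.
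\end{coro}

Several ingredients come from earlier work. Grids, their transitions and perturbations which preserve each cell are the framework of the proof of generic shadowing in \cite{GL}, which follows a strategy of Ko\'scielniak \cite{Ko}; transitions between boxes are also used in \cite{PPJ} to compute rotation sets. The decomposition into loops behind Proposition~\ref{pro:upper} is the one used by Ziemian \cite{Zi} for subshifts of finite type, and again in \cite{Pa}. The idea of moving the mean rotation vector by a translation appears in \cite{GK}. The two lemmas below are classical, and we prove them in order to be self-contained.

\section{Proofs of the main results}

The one fact about rotation sets that we take from the literature is the following.

\begin{theorem}[Misiurewicz, Ziemian, \cite{MZ}]\label{th:convex}
For every $F\in\tH$, the set $\rho(F)$ is convex.
\end{theorem}

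We identify $\R^2$ with $\C$. A \emph{twist} in an open set $V\subset\C$ is a map
\[
z\mapsto c+e^{i\tau(|z-c|)}(z-c),
\]
where $\tau\colon[0,\infty)\to\R$ is continuous and vanishes on $[r,\infty)$, and the closed disk of center $c$ and radius $r>0$ lies in $V$. It is an area-preserving homeomorphism of the plane, equal to the identity outside $V$. Its inverse is a twist in $V$, and it is isotopic to the identity through twists in $V$. All our local perturbations come from the next lemma (compare \cite{OU}).

\begin{lemma}\label{lem:move}
Let $V\subset\C$ be open and connected, $E\subset V$ finite and $\sigma\colon E\to V$ injective. Then some finite composition of twists in $V$ agrees with $\sigma$ on $E$.
\end{lemma}

\begin{proof}
If $x\in V$ and $y$ is close enough to $x$, a twist in $V$ centered at $(x+y)/2$, with $\tau(|x-y|/2)=\pi$, sends $x$ to $y$. So the group generated by the twists in $V$ has open orbits in $V$, and by connectedness it is transitive. Now argue by induction on the cardinality of $E$. Let $x\in E$, and suppose that a composition $h$ of twists in $V$ agrees with $\sigma$ on $E'=E\setminus\{x\}$. Both $h(x)$ and $\sigma(x)$ lie in the connected open set $V\setminus\sigma(E')$, so it suffices to follow $h$ by twists in this set which carry $h(x)$ to $\sigma(x)$.
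\end{proof}

The second lemma is the period two case of Brouwer's lemma \cite{Br} (see \cite{Fa,Bw} for other proofs of this case), combined with the usual closing argument in a free disk \cite{Fr}.

\begin{lemma}\label{lem:two}
Let $T$ be a homeomorphism of the plane such that $T-\id$ is bounded. If $T$ exchanges two distinct points, then every homeomorphism of the plane which is uniformly close enough to $T$ has a fixed point.
\end{lemma}

\begin{proof}
Let $a\neq b$ be the two points. We begin by finding a fixed point of $T$ itself. On the connected space $X=\{(z,w)\in\C^2: z\neq w\}\simeq\C\times\C^*$, consider the nowhere vanishing function
\[
\Delta(z,w)=\frac{T(z)-T(w)}{z-w}.
\]
The fundamental group of $X$ is generated by the circle $\{(z,0):|z|=R\}$. If $R$ is large, then $|\Delta-1|<1$ on this circle, because $T-\id$ is bounded. Hence $\Delta=e^L$ for some continuous $L\colon X\to\C$. The function $L(z,w)-L(w,z)$ takes values in $2\pi i\Z$, so it is constant; being antisymmetric, it is zero.

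Suppose that $T$ has no fixed point. Then $T(z)-z=e^{\ell(z)}$ for some continuous $\ell\colon\C\to\C$, and $\Delta(T(z),z)=e^{\ell(T(z))-\ell(z)}$. Therefore $\ell(T(z))-\ell(z)-L(T(z),z)$ is constant. Comparing its values at $a$ and at $b$, we get
\[
\ell(b)-\ell(a)-L(b,a)=\ell(a)-\ell(b)-L(a,b).
\]
Thus $\ell(a)=\ell(b)$, which gives $b-a=a-b$, a contradiction.

Now let $D$ be an open disk centered at $a$ with $T(\overline D)\cap\overline D=\emptyset$. If a homeomorphism $S$ is close enough to $T$, then $S(D)\cap D=\emptyset$ and $S^2(a)\in D$. Lemma~\ref{lem:move} gives a homeomorphism $h$, equal to the identity outside $D$, with $h(S^2(a))=a$. The map $hS$ exchanges $a$ and $S(a)$, and $hS-\id$ is bounded, so by the first part it has a fixed point $z$. Since $hS(D)=S(D)$ is disjoint from $D$, we have $z\notin D$, and so $S(z)=h^{-1}(z)=z$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:upper}}
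Put $M=d(F,\id)+2$ and $P=P_N(F)$. A chain of length $n$ has displacement of norm at most $nM$. So the vectors $p/q$ defining $P$ are finite in number and have norm at most $M$.

Consider a chain $Q_0,\dots,Q_n$ with displacement $w$. If $n\geq N^2$, the pigeonhole principle gives $0\leq i<j\leq N^2$ and $p\in\Z^2$ with $Q_j=Q_i+p$. Then $Q_i,\dots,Q_j$ is a loop, and removing it leaves the chain
\[
Q_0,\dots,Q_i,\ Q_{j+1}-p,\dots,Q_n-p,
\]
of length $n-(j-i)$ and displacement $w-p$. There are chains of every length, since the image of a tile is open and so meets a tile. Hence loops exist, and $P$ is a rational polygon.

Remove loops in this way until the remaining chain has length $r<N^2$. If the removed loops have lengths $q_k$ and displacements $p_k$, then $\sum q_k=n-r$ and $|w-\sum p_k|\leq rM$. For any $v\in P$, convexity gives $\sum p_k+rv\in nP$. Therefore $\operatorname{dist}(w,nP)\leq 2MN^2$.

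Finally, fix $n$. For $z$ in an open and dense subset of $\R^2$, each of the points $z,F(z),\dots,F^n(z)$ lies in a tile. These tiles form a chain whose displacement is within $2$ of $F^n(z)-z$. This proves the estimate with $C=2MN^2+2$ for such $z$, and by continuity for all $z$. Dividing by $n$, we obtain $\rho(F)\subset P$.
\qed

\subsection{Proof of Proposition \ref{pro:lower}}
For each vertex of $P_N(F)$, choose a loop $Q_0,\dots,Q_q=Q_0+p$ such that $p/q$ is this vertex. Setting $Q_{q+i}=Q_i+p$ extends it to a chain $Q_0,\dots,Q_{2q}$. Pick points
\[
z_i\in Q_i\cap F^{-1}(Q_{i+1})\qquad(0\leq i<2q).
\]
These sets are open and nonempty, so we can arrange that the chosen points, for all the vertices together, are pairwise distinct modulo $\Z^2$. Put $z_{2q}=z_0+2p\in Q_{2q}$.

The assignments $F(z_i)\mapsto z_{i+1}$, for $0\leq i<2q$ and for all the vertices, are then well defined and injective modulo $\Z^2$, and each of them takes place within one tile. Translate them into the $N^2$ tiles of the unit square, apply Lemma~\ref{lem:move} in each of these tiles, and extend the result so that it commutes with integer translations. We obtain a map $h$ which preserves every tile and satisfies $hF(z_i)=z_{i+1}$. It lifts an area-preserving homeomorphism isotopic to the identity, so $h\in\tH$.

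For each vertex, the map $(hF)^q-p$ exchanges the two distinct points $z_0$ and $z_q-p$. If $G\in\tH$ is close enough to $hF$, then $G^q-p$ is uniformly close to $(hF)^q-p$, so it has a fixed point $z$ by Lemma~\ref{lem:two}. Then $G^{nq}(z)=z+np$ for all $n$, whence $p/q\in\rho(G)$. As there are finitely many vertices, $\rho(G)$ contains all of them when $G$ is close enough to $hF$. By Theorem~\ref{th:convex} it contains $P_N(F)$.
\qed

\subsection{Proof of Theorem \ref{th:main}}
Let $F_0\in\tH$ and $\varepsilon>0$, and choose $N>\sqrt2/\varepsilon$. Count transitions modulo the translations $(Q,Q')\mapsto(Q+p,Q'+p)$, $p\in\Z^2$. Their number is bounded on the open ball of radius $\varepsilon$ about $F_0$, since their displacements are. Choose $F$ in this ball for which the number is maximal, and put $P=P_N(F)$. Tiles are open, so each transition of $F$ persists under small perturbations, and by maximality no new one appears. Thus $F$ has an open neighborhood $\mathcal U$ whose elements all have the same transitions as $F$.

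Let $h$ be given by Proposition~\ref{pro:lower}. Since $h$ preserves every tile, we have $d(hF,F)\leq\sqrt2/N$, and so $d(hF,F_0)<2\varepsilon$. For the same reason
\[
hG(Q)\cap Q'=h\big(G(Q)\cap Q'\big),
\]
so $hG$ and $G$ have the same transitions for every $G\in\tH$. Now $G\mapsto hG$ is a homeomorphism of $\tH$. Hence $h\,\mathcal U$ is a neighborhood of $hF$ on which $P_N$ is equal to $P$. By Propositions~\ref{pro:lower} and~\ref{pro:upper}, for every $G$ close enough to $hF$,
\begin{equation}\label{eq:sandwich}
P\subset\rho(G)\subset P_N(G)=P.
\end{equation}

In the area-preserving case, $P$ has nonempty interior. Indeed, for $G\in\tH$ let $m(G)=\int_{[0,1]^2}(G(z)-z)\ud z$. Writing $G^n-\id=\sum_{k=0}^{n-1}(G-\id)\circ G^k$ and using the invariance of area on $\T^2$, we find
\[
m(G)=\int_{[0,1]^2}\frac{G^n(z)-z}{n}\ud z .
\]
By Proposition~\ref{pro:upper} the integrand stays within $C/n$ of the compact convex set $P_N(G)$, so $m(G)\in P_N(G)$. For every small $v\in\R^2$, the map $G=hF+v$ satisfies \eqref{eq:sandwich}, and therefore $m(hF)+v=m(G)\in P$. So $P$ contains a disk.

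We have found a dense subset $\mathcal D$ of $\Ho$ whose elements have a stable rotation set which is a rational polygon, with nonempty interior in the area-preserving case. Stability is an open condition by definition, which completes the proof of the first assertion. If $\rho(f)$ is stable, then $\rho$ is constant on a neighborhood of $f$. This neighborhood contains some $g\in\mathcal D$, and the remaining assertions follow from $\rho(f)=\rho(g)$.
\qed

\section{Upper stability and rotational deviations}\label{sec:upper}

The hypothesis of Corollary~\ref{coro:upper} is the \emph{$\delta$-upper stability} of \cite{GK}, expressed in terms of lifts.

\begin{proof}[Proof of Corollary \ref{coro:upper}]
The map $h$ of Proposition~\ref{pro:lower} satisfies $d(hF,F)\leq\sqrt2/N<\delta$. Together with Proposition~\ref{pro:upper}, this gives $P_N(F)\subset\rho(hF)\subset\rho(F)\subset P_N(F)$.
\end{proof}

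Taking the least such $N$, we see that a $\delta$-upper-stable rotation set is a rational polygon whose vertices have the form $p/q$ with $p\in\Z^2$ and $1\leq q\leq(1+\sqrt2/\delta)^2$. Moreover, by Proposition~\ref{pro:upper}, the distance from $F^n(z)-z$ to $n\rho(F)$ is bounded independently of $z$ and $n$. Both facts appear in \cite{GK} in a stronger form, with the bound $4/(\pi\delta^2)$ on the denominators and with pseudo-orbits in place of orbits. These refinements are not part of Theorem~\ref{th:main}, and we do not reprove them.

\begin{thebibliography}{99}

\bibitem{AZ}
S.~Addas-Zanata, \emph{Instability for the rotation set of homeomorphisms of the torus homotopic to the identity}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 319--328.

\bibitem{Br}
L.~E.~J. Brouwer, \emph{Beweis des ebenen Translationssatzes}, Math. Ann. \textbf{72} (1912), 37--54.

\bibitem{Bw}
M.~Brown, \emph{Fixed points for orientation preserving homeomorphisms of the plane which interchange two points}, Pacific J. Math. \textbf{143} (1990), 37--41.

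\bibitem{DF}
F.~Daalderop and R.~Fokkink, \emph{Chaotic homeomorphisms are generic}, Topology Appl. \textbf{102} (2000), 297--302.

\bibitem{Fa}
A.~Fathi, \emph{An orbit closing proof of Brouwer's lemma on translation arcs}, Enseign. Math. (2) \textbf{33} (1987), 315--322.

\bibitem{Fr}
J.~Franks, \emph{Recurrence and fixed points of surface homeomorphisms}, Ergodic Theory Dynam. Systems \textbf{8}$^*$ (1988), 99--107.

\bibitem{Gu}
P.-A. Guih\'eneuf, \emph{How roundoff errors help to compute the rotation set of torus homeomorphisms}, Topology Appl. \textbf{193} (2015), 116--139; arXiv:1406.2254.

\bibitem{GK}
P.-A. Guih\'eneuf and A.~Koropecki, \emph{Stability of the rotation set of area-preserving toral homeomorphisms}, Nonlinearity \textbf{30} (2017), 1089--1096; arXiv:1609.01222.

\bibitem{GL}
P.-A. Guih\'eneuf and T.~Lefeuvre, \emph{On the genericity of the shadowing property for conservative homeomorphisms}, Proc. Amer. Math. Soc. \textbf{146} (2018), 4225--4237; arXiv:1606.02924.

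\bibitem{Ko}
P.~Ko\'scielniak, \emph{On genericity of shadowing and periodic shadowing property}, J. Math. Anal. Appl. \textbf{310} (2005), 188--196.

\bibitem{MZ}
M.~Misiurewicz and K.~Ziemian, \emph{Rotation sets for maps of tori}, J. London Math. Soc. (2) \textbf{40} (1989), 490--506.

\bibitem{OU}
J.~C. Oxtoby and S.~M. Ulam, \emph{Measure-preserving homeomorphisms and metrical transitivity}, Ann. of Math. (2) \textbf{42} (1941), 874--920.

\bibitem{Pa}
A.~Passeggi, \emph{Rational polygons as rotation sets of generic homeomorphisms of the two torus}, J. London Math. Soc. (2) \textbf{89} (2014), 235--254; arXiv:1208.2614.

\bibitem{PPJ}
K.~Polotzek, K.~Padberg-Gehle and T.~J\"ager, \emph{Set-oriented numerical computation of rotation sets}, J. Comput. Dyn. \textbf{4} (2017), 119--141; arXiv:1702.06190.

\bibitem{Zi}
K.~Ziemian, \emph{Rotation sets for subshifts of finite type}, Fund. Math. \textbf{146} (1995), 189--201.

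\end{thebibliography}

\end{document}
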